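\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{priorwork*}{Prior Work}

\newcommand{\Out}{\mathrm{Out}}

\title{A Short Completeness Proof for the\\ Conditional Logic of Simulation Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Ibeling and Icard axiomatized the conditionals obtained by intervening on a Turing machine, for four classes of machines. We give a simpler, self-contained proof of their theorem. One provable equivalence turns a consistent formula into a table of outcomes, and one two-step machine realizes any such table. The construction is the same for all four classes, and needs no clause-by-clause analysis, intermediate programming language, or auxiliary variables. Their finite-state and $\mathsf{NP}$-completeness results follow from the same machine.
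\end{abstract}

\section{Introduction and Motivation}

An agent that has a simulator can answer a ``what if'' question by experiment: it pins some variables to the supposed values, starts the simulator, and inspects the result. This procedure gives a semantics for subjunctive conditionals \cite{Icard17,II18}, alongside the older semantics based on similarity between worlds \cite{Stalnaker,Lewis} and on structural equations \cite{Pearl}.

The basic result about this semantics is due to Ibeling and Icard \cite[Thm.~1]{II18}. It gives sound and complete axioms for arbitrary machines, for deterministic machines, for always-halting machines, and for machines with both properties. Their proof puts a formula and its consequents into a normal form, and extracts a selection function from one clause by a case distinction and a series of choices. One lemma adapts this function to the stronger systems, and another checks, again by cases, that realizing it satisfies the clause. Four programming languages are then introduced. The final program records the intervention on $2N$ auxiliary squares, where $N$ is the largest variable index, and has a guarded block for each antecedent.

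Most of this can be dropped if we describe outcomes completely. Call an assignment to the relevant variables a \emph{state}. Every conditional provably says just that certain states are not outcomes. So a consistent assignment of truth values already contains a table of outcomes, with nothing left to select or adapt. A machine can realize that table by finding out which intervention it is under and then writing a state from the corresponding row. Since it overwrites all the relevant variables at the end, it may destroy their values along the way.

This article contributes (1) a proof along these lines of the full soundness and completeness theorem, including its finite-state form, and (2) a resulting proof of $\mathsf{NP}$-completeness \cite[Thm.~2]{II18} that involves no estimates on programs. The theorems are Ibeling and Icard's; our aim is only to simplify their proofs. The one outside fact used for completeness is the compactness of classical propositional logic. We begin with an informal look at what any proof has to accomplish.

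\section{Conditional Logics}

Write $[\alpha]\beta$ for `had $\alpha$ been imposed, $\beta$ would have resulted', and $\langle\alpha\rangle\beta$ for the same claim with `might' in place of `would'. Familiar conditional logics have principles that connect different antecedents. Cautious Monotonicity \cite{KLM}, for instance, leads from $[A](B\wedge C)$ to $[A\wedge B]C$. No axiom for simulation models mentions two antecedents. A completeness proof must therefore show that a machine's responses to different interventions can be prescribed independently, even when the interventions produce the same initial tape.

\begin{example}\label{ex}
Consider $X_1\wedge\langle\top\rangle X_2\wedge[X_1]\neg X_2$, where $\top$ is the empty intervention. It says that holding $X_1$ at the value it already has changes the result. On an input with $X_1=1$, the following machine satisfies it: write $0$ to $X_1$, read $X_1$ back, and write the opposite of the value read to $X_2$.

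Every model of the formula does something like this. Take a halting execution, without intervention, that ends with $X_2=1$. If it never read a $0$ from $X_1$, the same transitions could be made with $X_1$ held at $1$, contradicting $[X_1]\neg X_2$.
\end{example}

So a test that overwrites a variable and reads it back cannot be avoided. It will be the only programming device we need.

\begin{priorwork*}
The idea of detecting an intervention by trying to toggle a variable is from \cite{II18}, which contains the only earlier proof of the theorem known to us. Ibeling \cite{Ibeling18} builds on that proof in a probabilistic setting. Reading a model off a maximal consistent set (below, a truth assignment) is the standard canonical model method of modal logic \cite{Chellas}. It was applied to structural equations by Halpern \cite{Halpern}, and to a stronger logic of temporally ordered models in \cite{II19}.

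Our tables are essentially the finite \emph{generalized structural equations models} of Peters and Halpern \cite{PH}, with binary variables and a single context. Halpern and Peters \cite[Thm.~5.2]{HP} axiomatize those models in a different calculus, and also treat conditions such as uniqueness of outcomes. Theirs is the closest precedent for the first half of our argument. It concerns abstract maps rather than machines, and we do not rely on it: Lem.~\ref{reduction} supplies what we need in a few lines. Keeping one witness for each modal subformula, as in Thm.~\ref{np}, is a familiar technique; see Ladner \cite{Ladner}.
\end{priorwork*}

\section{Syntax}

We use the language of \cite{II18}. The propositional formulas in variables $X_1,X_2,\dots$ form $\mathcal{L}_{\mathrm{prop}}$. An \emph{antecedent} is a conjunction of literals on distinct variables, listed by increasing index; the empty conjunction $\top$ is allowed. A \emph{conditional} is an expression $[\alpha]\beta$ with $\alpha$ an antecedent and $\beta\in\mathcal{L}_{\mathrm{prop}}$. Variables and conditionals are the \emph{atoms} of the full language $\mathcal{L}$, which consists of their Boolean combinations. We put $\langle\alpha\rangle\beta:=\neg[\alpha]\neg\beta$.

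Let $V$ be a finite set of variables. A formula is \emph{over $V$} if all its variables lie in $V$. A \emph{$V$-state} is a map $s:V\to\{0,1\}$. We also write $s$ for the conjunction of literals describing it, so that $s$ is the only $V$-state satisfying the formula $s$.

\section{Semantics}

A \emph{causal simulation model} $\mathfrak{M}=(\mathsf{T},\mathbf{x})$ consists of a possibly non-deterministic Turing machine $\mathsf{T}$ and a binary input tape $\mathbf{x}$ with finitely many $1$s. Square $i$ of the tape holds the value of $X_i$.

\begin{definition}[Intervention \cite{Icard17,II18}]
For an antecedent $\alpha$, the machine $\mathcal{I}_\alpha(\mathsf{T})$ gives the variables in $\alpha$ the values that make $\alpha$ true. It then behaves as $\mathsf{T}$ does, except that writes to those variables have no effect.
\end{definition}

A variable is true in $\mathfrak{M}$ if it has value $1$ in $\mathbf{x}$. A conditional $[\alpha]\beta$ is true in $\mathfrak{M}$ if every halting execution of $\mathcal{I}_\alpha(\mathsf{T})$ on $\mathbf{x}$ leaves a tape satisfying $\beta$. The connectives are classical. Given $V$, let $\Out_{\mathfrak{M}}(\alpha)$ be the set of restrictions of those final tapes to $V$. For $\alpha,\beta$ over $V$, the definition reads
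\begin{equation}\label{sem}
\mathfrak{M}\models[\alpha]\beta
\quad\text{iff}\quad
\text{every } s\in\Out_{\mathfrak{M}}(\alpha) \text{ satisfies } \beta .
\end{equation}

\section{Axiomatic Systems}

The classes and systems are those of \cite{II18}.

\begin{definition}
$\mathcal{M}$ contains all models. $\mathcal{M}_{\mathrm{det}}$ contains those whose machine is deterministic, and $\mathcal{M}^{\downarrow}$ those whose machine halts whatever the input and intervention.\footnote{For a non-deterministic machine one may require either that some execution halts or that all do. Our proofs work for both readings.} The intersection of the last two is $\mathcal{M}^{\downarrow}_{\mathrm{det}}$.
\end{definition}

\begin{definition}
The system $\mathsf{AX}$ consists of the first four of the following rules and axioms.
\[
\begin{array}{ll}
\mathsf{PC}. & \text{Tautologies in the atoms of $\mathcal{L}$, and modus ponens}\\
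\mathsf{RW}. & \text{From } \beta\to\gamma \text{ infer } [\alpha]\beta\to[\alpha]\gamma\\
\mathsf{R}. & [\alpha]\alpha\\
\mathsf{K}. & [\alpha](\beta\to\gamma)\to([\alpha]\beta\to[\alpha]\gamma)\\
\mathsf{F}. & \langle\alpha\rangle\beta\to[\alpha]\beta\\
\mathsf{D}. & [\alpha]\beta\to\langle\alpha\rangle\beta
\end{array}
\]
Adding $\mathsf{F}$ gives $\mathsf{AX}_{\mathrm{det}}$, adding $\mathsf{D}$ gives $\mathsf{AX}^{\downarrow}$, and adding both gives $\mathsf{AX}^{\downarrow}_{\mathrm{det}}$.
\end{definition}

Let $\mathcal{M}^\dagger$ and $\mathsf{AX}^\dagger$ be any one of the four matching pairs.

\begin{theorem}\label{main}
A formula of $\mathcal{L}$ is provable in $\mathsf{AX}^\dagger$ iff it is valid in $\mathcal{M}^\dagger$.
\end{theorem}

\begin{proof}
For soundness, $\mathsf{PC}$ and $\mathsf{K}$ are immediate, and $\mathsf{R}$ holds because fixed variables keep their values. If $\beta\to\gamma$ is valid, it is true of every tape, as inputs are unrestricted. It is then true of every final tape, so $\mathsf{RW}$ preserves validity. Axiom $\mathsf{F}$ holds when there is at most one halting execution, and $\mathsf{D}$ when there is at least one.

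For completeness, we take a formula $\varphi$ whose negation is unprovable and find a model of it in $\mathcal{M}^\dagger$. Let $V$ be the set of variables of $\varphi$. From now on $\alpha$ and $\beta$ are over $V$, and $s$ ranges over $V$-states.

\begin{lemma}\label{reduction}
$\mathsf{AX}$ proves $\;[\alpha]\beta\leftrightarrow\bigwedge_{s\not\models\beta}[\alpha]\neg s$.
\end{lemma}

\begin{proof}
Let $s_1,\dots,s_k$ be the states falsifying $\beta$, where $k\ge0$. Each $\beta\to\neg s_j$ is a tautology, so $\mathsf{RW}$ gives the implication from left to right. For the converse, apply $\mathsf{RW}$ to the tautology
\[
\alpha\to(\neg s_1\to(\cdots\to(\neg s_k\to\beta)\cdots)),
\]
discharge $[\alpha]\alpha$ by $\mathsf{R}$, and use $\mathsf{K}$ once for each $s_j$.
\end{proof}

No finite set of theorems of $\mathsf{AX}^\dagger$ tautologically implies $\neg\varphi$. By propositional compactness, some truth assignment $v$ to the atoms of $\mathcal{L}$ therefore makes $\varphi$ and all the theorems true.\footnote{Conditionals are unanalyzed letters in this step, so the non-compactness of the machine semantics \cite[Prop.~2]{II18} is no obstacle.} Define
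\[
f(\alpha)=\{\,s : v\models\langle\alpha\rangle s\,\}.
\]
Since $v\models[\alpha]\neg s$ means exactly that $s\notin f(\alpha)$, Lem.~\ref{reduction} gives
\begin{equation}\label{truth}
v\models[\alpha]\beta
\quad\text{iff}\quad
\text{every } s\in f(\alpha) \text{ satisfies } \beta .
\end{equation}
Through (\ref{truth}), each of $\mathsf{R}$, $\mathsf{F}$ and $\mathsf{D}$ becomes a property of $f$.
\begin{itemize}
\item By $\mathsf{R}$, every $s\in f(\alpha)$ satisfies $\alpha$.
\item If the system has $\mathsf{F}$, then $|f(\alpha)|\le1$. Indeed, $s\in f(\alpha)$ gives $v\models[\alpha]s$, so $f(\alpha)=\{s\}$.
\item If the system has $\mathsf{D}$, then $f(\alpha)\neq\varnothing$. Otherwise $v$ would satisfy both $[\alpha]\alpha$ and $[\alpha]\neg\alpha$.
\end{itemize}
Call a map from the antecedents over $V$ to sets of $V$-states a \emph{table} if it has the first of these properties.

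\begin{lemma}\label{machine}
For every table $f$ there is a machine $\mathsf{T}_f$ such that $\Out_{(\mathsf{T}_f,\mathbf{x})}(\alpha)=f(\alpha)$ for all inputs $\mathbf{x}$ and all $\alpha$ over $V$. It is deterministic if every $f(\alpha)$ has at most one element, and it always halts if no $f(\alpha)$ is empty.
\end{lemma}

\begin{proof}
The machine does the following.
\begin{enumerate}
\item For each $X_i\in V$ in order, read its value $b$, write $1-b$, and read it again. If it is still $b$, remember the literal saying that $X_i$ has value $b$.
\item Let $\alpha'$ be the conjunction of the remembered literals. If $f(\alpha')$ is empty, loop forever. Otherwise choose any $s\in f(\alpha')$, write $s$ to $V$, and halt.
\end{enumerate}
The head stays within a fixed finite stretch of tape. Its position, the bit $b$, the remembered literals and $s$ thus range over finite sets. We keep them in the control state, which interventions do not touch.

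Under $\mathcal{I}_\alpha$, the variables that fail to change in step~1 are exactly those in $\alpha$, and they have the values that $\alpha$ prescribes. So $\alpha'=\alpha$. In step~2 the writes to unfixed variables succeed, and the fixed variables already agree with $s$ because $s\models\alpha$. The outcomes are therefore exactly the members of $f(\alpha)$.

The choice of $s$ is the only source of non-determinism. On any input and under any intervention, including one on variables outside $V$, step~1 ends with some $\alpha'$ over $V$. So an execution can fail to halt only if some $f(\alpha')$ is empty.
\end{proof}

Let $\mathbf{x}$ agree with $v$ on $V$ and be $0$ elsewhere. By Lem.~\ref{machine} and the three properties of $f$, the model $(\mathsf{T}_f,\mathbf{x})$ lies in $\mathcal{M}^\dagger$. By (\ref{sem}) and (\ref{truth}), it agrees with $v$ on every conditional over $V$. It thus agrees with $v$ on every atom of $\varphi$, and so satisfies $\varphi$.
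\end{proof}

The squares that $\mathsf{T}_f$ visits are bounded in terms of $V$ alone, and soundness passes to subclasses. We have therefore also proved \cite[Cor.~1]{II18}:

\begin{corollary}
Thm.~\ref{main} remains true when $\mathcal{M}^\dagger$ is restricted to machines that use a bounded number of squares, uniformly over inputs and interventions. \qed
\end{corollary}

\section{Computational Complexity}

The control of $\mathsf{T}_f$ may be exponentially large in $|V|$. This does not affect the decision problem, since a few entries of a table will serve as a certificate and the machine need never be built.

\begin{theorem}\label{np}
Satisfiability of $\mathcal{L}$-formulas in $\mathcal{M}^\dagger$ is $\mathsf{NP}$-complete.
\end{theorem}

\begin{proof}
A formula without conditionals has a model iff it is propositionally satisfiable, which gives hardness.

Now let $\varphi$ have variable set $V$ and contain $m$ conditionals. Guess a $V$-state $s_0$ and, for each antecedent $\alpha$ of $\varphi$, a set $g(\alpha)$ of $V$-states satisfying $\alpha$, with $\sum_\alpha|g(\alpha)|\le m$. For the deterministic classes require $|g(\alpha)|\le1$, and for the halting classes require $g(\alpha)\ne\varnothing$. Accept if $\varphi$ is true when its variable atoms are evaluated in $s_0$ and each $[\alpha]\beta$ is read as `every $s\in g(\alpha)$ satisfies $\beta$'. This takes polynomial time.

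Suppose a guess is accepted. Extend $g$ to a table by giving each remaining antecedent over $V$ one state that satisfies it. By Lem.~\ref{machine} and (\ref{sem}), $\mathsf{T}_g$ with an input extending $s_0$ is a model of $\varphi$ in $\mathcal{M}^\dagger$.

Conversely, let $\mathfrak{M}\in\mathcal{M}^\dagger$ satisfy $\varphi$, and let $s_0$ be its input restricted to $V$. For each conditional $[\alpha]\beta$ of $\varphi$ with $\Out_{\mathfrak{M}}(\alpha)\neq\varnothing$, put one element of $\Out_{\mathfrak{M}}(\alpha)$ into $g(\alpha)$, choosing one that falsifies $\beta$ if possible. Then $g(\alpha)$ is a subset of $\Out_{\mathfrak{M}}(\alpha)$ and is empty only if that set is, so the requirements on $g$ are met. True conditionals remain true, and false ones retain a counterexample. Hence this guess is accepted.
\end{proof}

\section{Conclusion and Future Work}

Completeness for simulation models comes down to two facts. Over finitely many variables, the axioms say only that there is a table of outcomes, with $\mathsf{F}$ and $\mathsf{D}$ bounding the size of each row from above and below. And every table is the behavior of a machine.

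The first fact does not depend on the notion of program. The axioms are therefore complete for any kind of simulator that can realize the relevant tables. Example~\ref{ex} shows that machines which never read a square after changing it cannot realize them all. It would be interesting to characterize the tables that remain under such limits on access to the tape, and to compare the resulting logics with that of the temporally ordered simulations in \cite{II19}.

\begin{thebibliography}{99}

\bibitem{Chellas}
B.~F. Chellas. \emph{Modal Logic: An Introduction}. Cambridge University Press, 1980.

\bibitem{Halpern}
J.~Y. Halpern. Axiomatizing causal reasoning. \emph{Journal of Artificial Intelligence Research}, 12:317--337, 2000.

\bibitem{HP}
J.~Y. Halpern and S.~Peters. Reasoning about causal models with infinitely many variables. In \emph{Proc.\ AAAI}, 2022. arXiv:2112.11362.

\bibitem{Ibeling18}
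D.~Ibeling. Causal modeling with probabilistic simulation models. In \emph{Proc.\ 5th Workshop on Probabilistic Logic Programming}, 2018. arXiv:1807.11139.

\bibitem{II18}
D.~Ibeling and T.~Icard. On the conditional logic of simulation models. In \emph{Proc.\ IJCAI}, pages 1868--1874, 2018. arXiv:1805.02859.

\bibitem{II19}
D.~Ibeling and T.~Icard. On open-universe causal reasoning. In \emph{Proc.\ UAI}, 2019. arXiv:1907.02170.

\bibitem{Icard17}
T.~F. Icard. From programs to causal models. In \emph{Proc.\ 21st Amsterdam Colloquium}, 2017.

\bibitem{KLM}
S.~Kraus, D.~Lehmann, and M.~Magidor. Nonmonotonic reasoning, preferential models and cumulative logics. \emph{Artificial Intelligence}, 44:167--207, 1990.

\bibitem{Ladner}
R.~E. Ladner. The computational complexity of provability in systems of modal propositional logic. \emph{SIAM Journal on Computing}, 6(3):467--480, 1977.

\bibitem{Lewis}
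D.~Lewis. \emph{Counterfactuals}. Harvard University Press, 1973.

\bibitem{Pearl}
J.~Pearl. \emph{Causality}. Cambridge University Press, second edition, 2009.

\bibitem{PH}
S.~Peters and J.~Y. Halpern. Causal modeling with infinitely many variables. arXiv:2112.09171, 2021.

\bibitem{Stalnaker}
R.~Stalnaker. A theory of conditionals. In N.~Rescher, editor, \emph{Studies in Logical Theory}, pages 98--112. Blackwell, 1968.

\end{thebibliography}

\end{document}
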